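\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}[1]{\mathbf{P}\left(#1\right)}
\newcommand{\Om}{\Omega_{\mathbf{r},\mathbf{c}}}
\newcommand{\sump}{\sideset{}{'}\sum}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\KL}{KL}
\parskip\smallskipamount

\title{\Large\textbf{The Probability that the Configuration Model Yields\\
a Binary Contingency Table, for Arbitrary Margins}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $e^{-L}$ be the probability that the configuration model with given row and
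column sums produces a binary table. Blanchet and Stauffer characterized the
sequences of margins for which $L$ stays bounded. We determine $L$ for all margins
that admit a binary table. First, we give an explicit expression that equals $L$ up
to absolute constant factors. This characterizes, for example, the margins for which
the configuration model is a polynomial-time sampler. Second, we show that $L$
differs from a variational quantity of Bethe type by $O(\sqrt{1+L}\,\log(2+L))$. This
gives the leading constant whenever $L\to\infty$, and the error bound is optimal up
to the logarithm.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mathbf r=(r_1,\dots,r_m)$ and $\mathbf c=(c_1,\dots,c_n)$ be non-increasing
vectors of positive integers with a common sum $N\ge2$. Write $\Om$ for the set of
binary contingency tables with these margins, that is, the $0$--$1$ matrices with row
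sums $\mathbf r$ and column sums $\mathbf c$. Our only standing assumption is that
$\Om$ is not empty.

The configuration model~\cite{bollobas} gives $r_i$ tokens to row $i$ and $c_j$ tokens
to column $j$, and matches the row tokens to the column tokens uniformly at random.
Its output is the table $T$ in which $T_{ij}$ counts the matched pairs between row $i$
and column $j$. All binary tables come from the same number of matchings. We study
\begin{equation}\label{eq:L}
  L=-\log\pr{T\in\Om}=\log\frac{N!}{\prod_ir_i!\prod_jc_j!}-\log|\Om| .
\end{equation}
Running the model until its output is binary gives an exactly uniform sample from
$\Om$ in expected time $\Theta(Ne^L)$.

With $x^{\underline k}=x(x-1)\cdots(x-k+1)$, put
\[
  \lambda_{ij}=\E T_{ij}=\frac{r_ic_j}{N},\qquad
  \mu_{ij}=\E\binom{T_{ij}}2=\frac{r_i^{\underline2}c_j^{\underline2}}{2N^{\underline2}},
  \qquad N_i=\sum_{i'\ge i}r_{i'} .
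\]
Blanchet and Stauffer~\cite{bs} proved that $L=O(1)$ along a sequence of margins if
and only if two conditions hold. In the formulation of Janson~\cite{janson2}, the
first is that $\sum_{i,j}\mu_{ij}=O(1)$. The second is that
$N_{\min\{c_1,s\}}=\Omega(N)$ for every fixed $s$, and likewise with rows and columns
exchanged. Their theorem does not say how large $L$ is when a condition fails. We
answer this question for all margins.

Our first result replaces each of the two conditions by a number. The first number is
a truncated count of double edges,
\[
  M=\sum_{i,j}\min\{1,\mu_{ij}\}.
\]
For the second, note that a binary table has at least $(c_j-i+1)_+$ ones of column $j$
in rows $i,\dots,m$. Hence
\begin{equation}\label{eq:slack}
  s_i:=N_i-\sum_j(c_j-i+1)_+\ge0\qquad(1\le i\le m+1).
\end{equation}
These are the Gale--Ryser inequalities. Among $N_i$ tokens, mark disjoint
\emph{groups} of sizes $(c_j-i+1)_+$, $1\le j\le n$. Let $\pi_i$ be the probability
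that a uniformly random set of $r_i$ tokens has at most one token in each group, and set
\[
  \Gamma=\sum_{i=1}^m\log\frac1{\pi_i},\qquad\text{where}\qquad
  \pi_i=\binom{N_i}{r_i}^{-1}[z^{r_i}]\,(1+z)^{s_i}\prod_j\bigl(1+(c_j-i+1)_+z\bigr).
\]

\begin{theorem}\label{thm:order}
For all margins with $\Om\neq\emptyset$,
\[
  \max\{M/160,\ \Gamma\}\ \le\ L\ \le\ 32M+14\Gamma .
\]
In particular, along any sequence of margins, the configuration model samples from
$\Om$ in linear expected time if and only if $M+\Gamma=O(1)$, and in polynomial
expected time if and only if $M+\Gamma=O(\log N)$.
\end{theorem}

\begin{remark}
Both terms are needed. If all sums equal $2$, then $M\to1/2$ and $\Gamma\to0$. If
$\mathbf r=(N-1,1)$ and $\mathbf c=(2,1,\dots,1)$, then $M\le1$ and $\Gamma=\log(N/2)$.
\end{remark}

\begin{remark}
The second condition of~\cite{bs} matters only when the first holds and some line, say
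row $1$, has sum $\Omega(N)$. Then the columns with $c_j\ge2$ hold $O(1)$ tokens in
total. For $i<c_1$, the probability $\pi_i$ is at most $2N_{i+1}/N_i$, and at least
the probability of avoiding $O(1)$ given tokens. For $i\ge c_1$ it equals $1$. So in
this case $\Gamma=O(1)$ exactly when $N_{c_1}=\Omega(N)$, which is their condition.
\end{remark}

Our second result identifies the constant that Theorem~\ref{thm:order} leaves open.
A \emph{fractional table} is a matrix $X\in[0,1]^{m\times n}$ with margins $\mathbf r$
and $\mathbf c$. We denote its rows by $X_{i\cdot}$ and its columns by $X_{\cdot j}$.
With the convention $0\log0=0$, let
\begin{gather*}
  I(X)=\sum_{i,j}X_{ij}\log\frac{X_{ij}}{\lambda_{ij}},\qquad
  \omega(d)=\log\frac{d!\,e^d}{d^d},\\
  g(x)=x+(1-x)\log(1-x),\qquad h(x)=-x\log x-(1-x)\log(1-x).
\end{gather*}
For a vector $v$ with entries in $[0,1]$ and integer sum $d$, let $H(v)$ be the
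largest entropy of a random $d$-element set that contains each $j$ with probability
$v_j$. Put
\[
  \delta(v)=H(v)-\sum_jh(v_j)+\omega(d).
\]
Finally, define
\begin{equation}\label{eq:Phi}
  \Phi(X)=I(X)+\sum_{i,j}g(X_{ij})-\sum_{i\ge2}\delta(X_{i\cdot})
  -\sum_{j\ge2}\delta(X_{\cdot j}),\qquad \Phi=\inf_X\Phi(X),
\end{equation}
where $X$ ranges over the fractional tables.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that, for all margins with $\Om\ne\emptyset$,
\[
  -C\log(2+L)\ \le\ \Phi-L\ \le\ C\sqrt{\min\{1+L,\,N\}}\;\log(2+L).
\]
In particular, $\pr{T\in\Om}=e^{-(1+o(1))\Phi}$ along every sequence of margins for
which this probability tends to $0$.
\end{theorem}

\begin{remark}\label{rem:bethe}
Let $B(X)=\sum_iH(X_{i\cdot})+\sum_jH(X_{\cdot j})-\sum_{i,j}h(X_{ij})$. Then
$B=\sup_XB(X)$ is the Bethe approximation to $\log|\Om|$. Expanding the definitions gives
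\begin{equation}\label{eq:bethe}
  \Phi(X)=\log\frac{N!}{\prod_ir_i!\prod_jc_j!}-B(X)-\omega(N)
  +\delta(X_{1\cdot})+\delta(X_{\cdot1}).
\end{equation}
We will see that $\delta\ge0$, so Theorem~\ref{thm:sharp} yields
$\log|\Om|\le B+O(\sqrt N\log N)$ for all margins. The bound $\log|\Om|\ge B$ is a
case of a theorem of Straszak and Vishnoi~\cite{sv}.
\end{remark}

\begin{remark}\label{rem:tight}
The square root in Theorem~\ref{thm:sharp} cannot be improved. Take
$\mathbf r=\mathbf c=(2b-1,2b-1,\dots,3,3,1,1)$, so that $N=2b^2$, and cut the table
into $2\times2$ blocks. Since \eqref{eq:slack} is an equality for every odd $i$, each
fractional table has all-one blocks above the antidiagonal, zero blocks below it, and
doubly stochastic blocks on it. Thus $|\Om|=2^b$ and $B=0$. By \eqref{eq:L} and
Stirling's formula $L=O(b^2)$, whereas \eqref{eq:bethe} gives
$\Phi-L\ge b\log2-O(\log b)$.
\end{remark}

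We record two consequences, which are proved in Section~\ref{sec:main}. Throughout the
paper, $\sum'$ denotes a sum over the entries $(i,j)$ with $r_i\ge2$ and $c_j\ge2$, and
$\psi(\lambda)=\min\{\lambda,\lambda^2\}$.

\begin{corollary}\label{cor:closed}
If $\sum_{i<c_1}r_i+\sum_{j<r_1}c_j\le N/2$, then
$L=\Theta\bigl(\sum'\psi(\lambda_{ij})\bigr)$, with absolute constants.
\end{corollary}

For example, fix $\tau\in(2,3)$ and take the power law
$r_i=c_i=\lfloor(n/i)^{1/(\tau-1)}\rfloor$, $1\le i\le n$. The hypothesis holds for
large $n$, and $\lambda_{ij}$ has order $(n^{3-\tau}/(ij))^{1/(\tau-1)}$. Summing gives
$L=\Theta(n^{3-\tau}\log n)$.

The worst case turns out to be slightly worse than exponential.

\begin{corollary}\label{cor:worst}
We always have $L\le N\log(1+\log m)+N$. For $r_i=c_i=\lfloor m/i\rfloor$,
$1\le i\le m$, we have $L=N\log\log N+O(N)$.
\end{corollary}

\section{Related Work}\label{sec:related}

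The closest results are those of Blanchet and Stauffer~\cite{bs} and of
Janson~\cite{janson2}, who had earlier settled the symmetric case~\cite{janson1}.
Janson gave a second proof of the theorem of~\cite{bs}, and a formula for
$\pr{T\in\Om}$ with additive error $o(1)$ when $r_1,c_1=o(N)$. Angel, van der Hofstad
and Holmgren~\cite{ahh} obtained explicit additive errors by Stein's method. Where they
apply and $L$ is bounded, these results are more precise than ours. They do not
determine $L$ once the probability falls below the additive error.

By \eqref{eq:L}, an asymptotic formula for $|\Om|$ determines $L$ up to $o(1)$. Such
formulas are known for sparse margins~\cite{mckay,gmw}, for dense margins under
regularity assumptions~\cite{cgm,bh}, and for nearly regular margins of intermediate
density~\cite{lw}. Gao and Wormald~\cite{gw} treat symmetric tables with certain
heavy-tailed margins. Each of these is sharper than Theorem~\ref{thm:sharp} within its
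own range.

Bounds on $|\Om|$ for all margins are due to Barvinok~\cite{barvinok} and
Gurvits~\cite{gurvits2}; see also~\cite{blp,mehrdad}. Their upper and lower bounds
differ by a factor for each row and each column. For bounded sums the total gap is
$e^{\Theta(N)}$, although $L=O(1)$. In Theorems~\ref{thm:order} and~\ref{thm:sharp}
the error is instead controlled by $L$ itself. Polynomial-time approximate samplers for
all margins are also known~\cite{jsv,bbv,fqw}. Our subject here is only the
configuration model.

Several of our tools come from work on permanents. Our lower bounds on the probability
use Gurvits's inequality for stable polynomials~\cite{gurvits1} and the contraction
argument of Anari and Oveis Gharan~\cite{ao} and Straszak and Vishnoi~\cite{sv}. The
upper bound on the probability in Theorem~\ref{thm:sharp} reveals columns in a random
order. This idea is due to Radhakrishnan~\cite{radha}, and Anari and
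Rezaei~\cite{ar} applied it to the Bethe approximation of the
permanent~\cite{vontobel}. For general permanents that approximation can be off by an
exponential factor. Anari, Charikar, Shiragur and Sidford~\cite{acss} showed that it is
far more accurate for matrices of low nonnegative rank, and Remark~\ref{rem:bethe} is
in the same spirit.

\section{Preliminaries}\label{sec:prelim}

From now on all implied constants are absolute. The function $\omega$ is increasing,
$\omega(0)=0$, and $\frac12\log(2\pi d)\le\omega(d)\le1+\frac12\log d$ for $d\ge1$.
Also $g'(x)=-\log(1-x)$ and $g(x)=\sum_{k\ge2}x^k/(k(k-1))\le x^2$.

Let $\kappa(x,\lambda)=x\log(x/\lambda)-x+\lambda\ge0$, so that
$I(X)=\sum_{i,j}\kappa(X_{ij},\lambda_{ij})$. For $x\in[0,1]$, elementary calculus gives
\begin{equation}\label{eq:kappa}
  \kappa\ge x/6\ \text{ if }x\ge2\lambda,\qquad
  \kappa\ge2x\ \text{ if }x\ge e^3\lambda,\qquad
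  \kappa\ge\lambda/7\ \text{ if }\lambda\ge2 .
\end{equation}
When $r_i,c_j\ge2$ we have
\begin{equation}\label{eq:mu}
  \lambda_{ij}^2/8\le\mu_{ij}\le\lambda_{ij}^2/2 .
\end{equation}

Let $\bar X$ be the average of the tables in $\Om$.

\begin{lemma}\label{lem:monotone}
The entries of $\bar X$ are non-increasing along each row and each column.
\end{lemma}
\begin{proof}
Take a uniform table and $j<j'$, and condition on all columns other than $j$ and $j'$.
Consider the rows that have exactly one $1$ in these two columns. Column $j$ receives a
uniform subset of them of a fixed size, and this size is at least half their number
because $c_j\ge c_{j'}$. Hence $\bar X_{ij}\ge\bar X_{ij'}$. The same argument applies
to the transpose.
\end{proof}

A polynomial is \emph{stable} if it does not vanish when all variables have positive
imaginary part. Let $\mathcal S$ consist of $0$ and the homogeneous stable polynomials
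with nonnegative coefficients. Write $\capa_v(f)=\inf_{y>0}f(y)/y^v$, and let $e_d$ be
the elementary symmetric polynomial of degree $d$. Clearly
$\capa_{v+v'}(f\tilde f)\ge\capa_v(f)\capa_{v'}(\tilde f)$. We use the following known
facts.
\begin{enumerate}[(F1)]
\item The class $\mathcal S$ contains each $e_d$. It is closed under products, limits,
substitution of nonnegative linear forms, derivatives in nonnegative directions, and
setting a variable to $0$. If all variables but one of a nonzero $f\in\mathcal S$ are
given positive values, the result has only real roots. If all but two are, and the
result is $f_{00}+f_{10}y+f_{01}z+f_{11}yz$, then $f_{00}f_{11}\le f_{10}f_{01}$.
See~\cite{wagner}.
\item If $f\in\mathcal S$ has degree $d$ and $a$ is a vector of positive integers with
sum $d$, then
\[
  [y^a]f\ \ge\ \frac{d!}{d^d}\prod_i\frac{a_i^{a_i}}{a_i!}\,\capa_a(f)
  \ =\ e^{\omega(d)-\sum_i\omega(a_i)}\capa_a(f).
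\]
For $a=(1,\dots,1)$ this is Gurvits's theorem~\cite{gurvits1}. The general case follows
on replacing $y_i$ by the mean of $a_i$ new variables and using the AM--GM inequality.
\item The function $e_d^{1/d}$, and hence $\log e_d$, is concave on the nonnegative
orthant~\cite{ml}.
\item $H(v)=\log\capa_v(e_d)$, by convex duality; see~\cite{sv}.
\end{enumerate}

We next measure the cost of forbidding repetitions within a single line. Let
$v\in[0,1]^n$ have integer sum $d\ge1$. For $J\subseteq[n]$, let $p_J(y)$ be the sum of
$y_{w_1}\cdots y_{w_d}$ over the words $w\in[n]^d$ in which no letter of $J$ is
repeated. Thus $p_\emptyset=(\sum_jy_j)^d$ and $p_{[n]}=d!\,e_d$. Define
\[
  D_J(v)=\sum_jv_j\log\frac d{v_j}-\log\capa_v(p_J),\qquad D(v)=D_{[n]}(v).
\]
Then $D_J(v)\ge D_\emptyset(v)=0$, and $D_J(v)=0$ if $d=1$. By (F4),
\begin{equation}\label{eq:deltaD}
  \delta(v)=\sum_jg(v_j)-D(v).
\end{equation}

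\begin{lemma}\label{lem:line}
For every $J$ we have $p_J\in\mathcal S$, and the following hold.
\begin{enumerate}[(i)]
\item $0\le\sum_{j\in J}g(v_j)-D_J(v)\le\delta(v)$.
\item $\delta(v)\le\sum_j\gamma_d(v_j)$, where
\[
  \gamma_d(x):=g(x)-g\bigl((1-\tfrac1d)x\bigr)\le
  \min\Bigl\{x^2,\ \frac xd\log\frac1{1-x},\ \frac{\log(ed)}d\Bigr\}.
\]
\item Let $v_0=\sum_{j\notin J}v_j$. Suppose that a random word of length $d$ over
$J\cup\{0\}$ never repeats a letter of $J$, and contains each $j\in J$ with probability
$v_j$. Then its entropy is at most $\sum_{j\in J\cup\{0\}}v_j\log(d/v_j)-D_J(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Evaluate $d!\,e_d$ at the variables $y_j$, $j\in J$, together with $\ell$ copies of
$\ell^{-1}\sum_{j\notin J}y_j$. As $\ell\to\infty$ the result tends to $p_J$, so
$p_J\in\mathcal S$.

(i) By \eqref{eq:deltaD}, both inequalities follow once we show that
$D_{J\cup\{j\}}(v)\le D_J(v)+g(v_j)$ for all $J$ and $j\notin J$. Give positive values
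to the variables other than $t=y_j$. Then $p_J$ becomes a real-rooted polynomial
$f(t)=a+bt+\cdots$, and $p_{J\cup\{j\}}$ becomes $a+bt$. If $a>0$, then
$f(t)\le ae^{bt/a}$, and so
\[
  \inf_{t>0}\frac{f(t)}{t^{v_j}}\le a^{1-v_j}\Bigl(\frac{eb}{v_j}\Bigr)^{v_j}
  =e^{g(v_j)}\inf_{t>0}\frac{a+bt}{t^{v_j}} .
\]
If $a=0$, the two infima are equal, being $0$ for $v_j<1$ and $b$ for $v_j=1$. Taking
the infimum over the other variables proves the claim.

(ii) List the elements of a random set attaining $H(v)$ in uniformly random order, as
$w_1,\dots,w_d$. Each letter has law $v/d$, and the word has entropy $H(v)+\log d!$.
Hence $D(v)$ is the sum, over $1\le s<d$, of the mutual information between $w_{s+1}$
and $(w_1,\dots,w_s)$. Given $w_{s+1}=j$, the first $s$ letters avoid $j$, an event of
unconditional probability $1-sv_j/d$. Since $g'$ is increasing,
\[
  D(v)\ge\sum_j\sum_{s=1}^{d-1}\frac{v_j}d\,g'\Bigl(\frac{sv_j}d\Bigr)
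  \ge\sum_jg\bigl((1-\tfrac1d)v_j\bigr).
\]
The three bounds on $\gamma_d$ follow from $\gamma_d\le g$, from the convexity of $g$,
and from $\gamma_d(x)\le\gamma_d(1)$, respectively.

(iii) Independently replace each $0$ by a letter $j\notin J$, chosen with probability
$v_j/v_0$. This raises the entropy by $\sum_{j\notin J}v_j\log(v_0/v_j)$. The new word
is one of those counted by $p_J$, and its expected letter counts are $v$. By Jensen's
inequality its entropy is at most $\log(p_J(y)/y^v)$ for every $y>0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:order} and~\ref{thm:sharp}}\label{sec:main}

We split the theorems into four propositions, which are proved in
Sections~\ref{sec:nec}--\ref{sec:upper}. The first says that each of $M$ and $\Gamma$
is an obstacle to being binary.

\begin{proposition}\label{prop:nec}
We have $L\ge\Gamma$ and $L\ge M/160$.
\end{proposition}

The second says that any fractional table certifies a lower bound on the probability,
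and that a good certificate exists.

\begin{proposition}\label{prop:suf}
Every fractional table $X$ satisfies $L\le I(X)+\sum'X_{ij}^2$. Moreover, there is a
fractional table $X^*$ with $I(X^*)\le2\Gamma$.
\end{proposition}

Separate the entries with $X_{ij}\ge2\lambda_{ij}$ from the others. Then
\eqref{eq:kappa} and \eqref{eq:mu} give
\[
  \sump X_{ij}^2\le6I(X)+\sump\min\{1,4\lambda_{ij}^2\}\le6I(X)+32M .
\]
Hence $L\le7I(X^*)+32M\le14\Gamma+32M$. With Proposition~\ref{prop:nec}, this proves
Theorem~\ref{thm:order}. Separating instead the entries with $\lambda_{ij}\ge2$, we get
a bound that will be used several times:
\begin{equation}\label{eq:psi}
  \sump\psi(\lambda_{ij})\le8M+7I(X^*)=O(L).
\end{equation}

The remaining propositions are the two halves of Theorem~\ref{thm:sharp}. Both proofs
rely on \eqref{eq:psi}, and on the invariance of $L$ and $\Phi$ under transposition.

\begin{proposition}\label{prop:lower}
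We have $L\le\Phi+O(\log(2+L))$.
\end{proposition}

\begin{proposition}\label{prop:upper}
We have $\Phi(\bar X)\le L+O\bigl(\sqrt{\min\{1+L,N\}}\,\log(2+L)\bigr)$.
\end{proposition}

Before turning to the propositions, we deduce the corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
The lower bound on $L$ is \eqref{eq:psi}, and $M\le\sum'\psi(\lambda_{ij})$ by
\eqref{eq:mu}. It remains to bound $\Gamma$. We have $\pi_i=1$ for $i\ge c_1$, so let
$i<c_1$. Draw the $r_i$ tokens in the definition of $\pi_i$ one at a time. Let $A_s$ be
the event that no two of the first $s$ tokens share a group.

Fewer than $r_i$ tokens, together with their groups, cover at most $\sum_{j<r_1}c_j$
tokens. They therefore leave at least $N/2$ admissible choices for one more token. So,
given $A_s$, each of the first $s$ tokens lies in group $j$ with probability at most
$2c_j/N$, and group $j$ has been hit with probability at most
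$\min\{1,2\lambda_{ij}\}$. For $1\le s<r_i$ it follows that
\[
  1-\pr{A_{s+1}\mid A_s}\le
  \min\Bigl\{\frac12,\ \sum_j\frac{2(c_j-1)}N\min\{1,2\lambda_{ij}\}\Bigr\}.
\]
Since $-\log(1-x)\le2x$ on $[0,\frac12]$, summing over $s$ and $i$ gives
$\Gamma\le8\sum'\psi(\lambda_{ij})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:worst}]
Proposition~\ref{prop:suf} gives $L\le I(\bar X)+N$. By Lemma~\ref{lem:monotone},
$\bar X_{ij}\le c_j/i$. Jensen's inequality then yields
\[
  \frac{I(\bar X)}N\le\log\sum_{i,j}\frac{\bar X_{ij}^2}{r_ic_j}
  \le\log\sum_{i=1}^m\frac1i\le\log(1+\log m).
\]
In the example, the only binary table is the indicator of $\{ij\le m\}$. We have
$N=m\log m+O(m)$, so $\log N!=m\log^2m+N\log\log N+O(N)$. Also
$2\sum_i\log r_i!\le2\sum_i(m/i)\log(m/i)=m\log^2m+O(N)$. Now \eqref{eq:L} gives the
matching lower bound.
\end{proof}

\section{Proof of Proposition~\ref{prop:nec}}\label{sec:nec}

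Match the rows in the order $1,\dots,m$. If the first $i-1$ rows are binary, column $j$
still has at least $(c_j-i+1)_+$ unmatched tokens. Mark that many of them as a group.
Row $i$ receives a uniform set of $r_i$ of the $N_i$ unmatched tokens, and it can be
binary only if it takes at most one from each group. So its conditional probability of
being binary is at most $\pi_i$. This proves $L\ge\Gamma$.

For the other bound we use Talagrand's inequality for
permutations~\cite[Theorem~5.1]{talagrand}. Let $A$ be a nonempty set of permutations
of $[N]$. For a permutation $\sigma$, let $f(\sigma)$ be the minimum of $\|u\|_2^2$ over
the convex hull of the vectors $(\mathbf 1\{\sigma(a)\ne\sigma'(a)\})_{a\in[N]}$,
$\sigma'\in A$. The inequality states that $\pr A\,\E e^{f(\sigma)/16}\le1$ for uniform
$\sigma$.

Take $A$ to be the set of matchings that give a binary table, and let $Z$ be the number
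of non-binary entries of $T$. For each such entry choose two row tokens $a,a'$ that
contribute to it. Every $\sigma'\in A$ differs from $\sigma$ at $a$ or at $a'$. So
$u_a+u_{a'}\ge1$ on the convex hull, and $u_a^2+u_{a'}^2\ge1/2$. The chosen pairs are
disjoint, whence $f\ge Z/2$. By Jensen's inequality, $L\ge\E Z/32$.

It remains to show that $\E Z\ge M/5$. Fix an entry with $\mu=\mu_{ij}>0$, and let
$Y=\binom{T_{ij}}2$. For $s\le\min\{r_i,c_j\}$ we have
$\E T_{ij}^{\underline s}=\prod_{q=0}^{s-1}(r_i-q)(c_j-q)/(N-q)$, and the factors are
non-increasing in $q$. Thus $\E T_{ij}^{\underline s}\le(2\mu)^{s/2}$ for all $s\ge2$.
As $Y^2=Y+T_{ij}^{\underline3}+T_{ij}^{\underline4}/4$, we obtain
\[
  \pr{T_{ij}\ge2}\ge\frac{(\E Y)^2}{\E Y^2}\ge\frac{\mu}{1+2\sqrt{2\mu}+\mu}
  \ge\frac{\min\{1,\mu\}}5 .
\]
Summing over the entries completes the proof.

\section{Proof of Proposition~\ref{prop:suf}}\label{sec:suf}

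Let $X$ be a fractional table and $J=\{i:r_i\ge2\}$. For column $j$, let $p_J^{(j)}$ be
the polynomial $p_J$ of degree $c_j$ over the alphabet $[m]$, and put
$F=\prod_jp_J^{(j)}\in\mathcal S$. A row with sum $1$ cannot contain a repeated pair,
so $[y^{\mathbf r}]F=|\Om|\prod_jc_j!$. Moreover,
\[
  \log\capa_{\mathbf r}(F)\ge\sum_j\log\capa_{X_{\cdot j}}\bigl(p_J^{(j)}\bigr)
  =\sum_{i,j}X_{ij}\log\frac{c_j}{X_{ij}}-\sum_jD_J(X_{\cdot j}).
\]
By (F2), $e^{-L}\ge N^{-N}\prod_ir_i^{r_i}\capa_{\mathbf r}(F)$. Therefore
$L\le I(X)+\sum_jD_J(X_{\cdot j})$. Columns with $c_j=1$ contribute nothing to this
sum. Any other column contributes at most $\sum_{i\in J}X_{ij}^2$, by
Lemma~\ref{lem:line}(i). This proves the first assertion.

We build $X^*$ one row at a time. Each row is filled in proportion to what remains of
the columns, with entries capped at $1$. Before step $i$, let
$b_j^{(i)}=c_j-\sum_{i'<i}X^*_{i'j}$, so that $\sum_jb_j^{(i)}=N_i$. Let $J_i$ be the
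set of columns whose first $i-1$ entries all equal $1$. Thus $J_1=[n]$, and
$b^{(i)}_j=c_j-i+1$ for $j\in J_i$. Define
\[
  x_{ij}(\theta)=\begin{cases}\min\{1,\theta b_j^{(i)}\},&j\in J_i,\\
  \theta b_j^{(i)},&j\notin J_i.\end{cases}
\]
Let $\theta_i$ be the least $\theta>0$ with $\sum_jx_{ij}(\theta)=r_i$, and set
$X^*_{ij}=x_{ij}(\theta_i)$.

\begin{lemma}
Each $\theta_i$ exists and is at most $1$, and $X^*$ is a fractional table.
\end{lemma}
\begin{proof}
Suppose inductively that $b^{(i)}\ge0$. By \eqref{eq:slack},
\[
  \sum_jx_{ij}(1)=N_i-\sum_{j\in J_i}(c_j-i)_+\ge N_i-N_{i+1}=r_i .
\]
So $\theta_i\le1$ exists, and $b^{(i+1)}\ge0$. At the end $b^{(m+1)}$ is nonnegative
with sum $0$, so the column sums are correct.

To see that no entry exceeds $1$, it suffices to prove that
$X^*_{ij}\le X^*_{i-1,j}$ for $j\notin J_i$. Write $\theta=\theta_{i-1}$. For such $j$
we have $X^*_{i-1,j}=\theta b_j^{(i-1)}$, and so $b_j^{(i)}=(1-\theta)b_j^{(i-1)}$. If
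$\theta=1$, then $X^*_{ij}=0$. Otherwise put $\theta'=\theta/(1-\theta)$, so that
$x_{ij}(\theta')=X^*_{i-1,j}$ for $j\notin J_i$. The same equality holds for $j\in J_i$,
because $\theta b_j^{(i-1)}\ge1$ implies $\theta'(b_j^{(i-1)}-1)\ge1$. Hence
$\sum_jx_{ij}(\theta')=r_{i-1}\ge r_i$. It follows that $\theta_i\le\theta'$, which
gives the claim.
\end{proof}

\begin{lemma}
We have $I(X^*)\le2\Gamma$.
\end{lemma}
\begin{proof}
Fix $i$, and write $b_j=b_j^{(i)}$, $\theta=\theta_i$ and $p=r_i/N_i$. Let
$A=\{j\in J_i:\theta b_j>1\}$. Put $z_j=1/b_j<\theta$ for $j\in A$, and $z_j=\theta$
otherwise. Then $X^*_{ij}=z_jb_j$ for all $j$.

We use a Chernoff bound for sampling without replacement, as in~\cite{hoeffding}. In
the experiment defining $\pi_i$, group $j\in A$ has exactly $b_j$ tokens. Give each of
them weight $z_j$, and give all remaining tokens weight $\theta$. Write $w_a$ for the
weight of token $a$. The average weight is $p$. If an $r_i$-set $S$ has at most one
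token in each group, then
\begin{align*}
  \prod_{a\in S}w_a&\ge\theta^{r_i-|A|}\prod_{j\in A}z_j=\prod_jz_j^{X^*_{ij}},\\
  \prod_{a\notin S}(1-w_a)&\ge(1-\theta)^{N_i-r_i-\sum_{j\in A}(b_j-1)}
  \prod_{j\in A}(1-z_j)^{b_j-1}=\prod_j(1-z_j)^{b_j-X^*_{ij}},
\end{align*}
where $0^0=1$. For uniform $S$, Maclaurin's inequality bounds the expectations of the
left-hand sides by $p^{r_i}$ and $(1-p)^{N_i-r_i}$. Applying Markov's inequality to
each and multiplying, we get
\[
  2\log\frac1{\pi_i}\ge N_ih(p)-\sum_jb_jh(z_j).
\]
With $\varphi(x)=x\log x$, we have $N_ih(p)=\varphi(N_i)-\varphi(N_{i+1})-\varphi(r_i)$
and $b_jh(z_j)=\varphi(b_j^{(i)})-\varphi(b_j^{(i+1)})-\varphi(X^*_{ij})$. So the sum
over $i$ of the right-hand side telescopes to
\[
  \varphi(N)-\sum_i\varphi(r_i)-\sum_j\varphi(c_j)+\sum_{i,j}\varphi(X^*_{ij})=I(X^*).
  \qedhere
\]
\end{proof}

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

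The inequality $\log|\Om|\ge B$ of~\cite{sv} gives $L\le\Phi+\omega(N)$. This loses
about $\frac12\log N$, which can be much larger than $L$. We reduce the loss by setting
aside a few rows and treating them with (F2).

\begin{lemma}\label{lem:reserve}
Let $X$ be a fractional table, let $K$ be a set of rows containing row $1$, and let
$N_K=\sum_{i\in K}r_i$. Then
\[
  L\le\Phi(X)+\sum_{i\in K\setminus\{1\}}\delta(X_{i\cdot})+\omega(N)-\omega(N_K).
\]
\end{lemma}
\begin{proof}
Introduce a variable $x_i$ for each $i\in K$, and variables $y_{ij},z_{ij}$ for each
$i\notin K$ and each $j$. Let
\[
  F=\prod_je_{c_j}\bigl((x_i)_{i\in K},(y_{ij})_{i\notin K}\bigr)
  \prod_{i\notin K}e_{n-r_i}(z_{i1},\dots,z_{in})\in\mathcal S .
\]
All capacities below have exponent $r_i$ on $x_i$, $X_{ij}$ on $y_{ij}$, and $1-X_{ij}$
on $z_{ij}$. By (F4) and the identity $H(\mathbf 1-v)=H(v)$,
\[
  \log\capa(F)\ge\sum_jH(X_{\cdot j})+\sum_{i\notin K}H(X_{i\cdot}).
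\]

For each entry $(i,j)$ with $i\notin K$ in turn, write the current polynomial as
$f=f_{00}+f_{10}y_{ij}+f_{01}z_{ij}+f_{11}y_{ij}z_{ij}$, and replace it by
$f_{10}+f_{01}$. By (F1) we stay in $\mathcal S$. As in~\cite{ao,sv}, this step lowers
$\log\capa$ by at most $h(\alpha)$, where $\alpha=X_{ij}$.

To verify this, give positive values to the other variables. By continuity we may
assume $f_{10},f_{01}>0$. By (F1) we can increase $f_{00}$ and $f_{11}$ until
$f_{00}f_{11}=f_{10}f_{01}$, at which point $f$ factors into two univariate polynomials.
Minimizing over each variable and using the weighted AM--GM inequality, we get
\[
  \inf_{y,z>0}\frac{f(y,z)}{y^\alpha z^{1-\alpha}}
  \le f_{10}^\alpha f_{01}^{1-\alpha}e^{2h(\alpha)}\le(f_{10}+f_{01})e^{h(\alpha)} .
\]

The surviving terms are those that contained exactly one of $y_{ij},z_{ij}$ for each
entry. So the final polynomial $G(x)$ has degree $N_K$, and its coefficient of
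$\prod_{i\in K}x_i^{r_i}$ is $|\Om|$. By (F2),
\begin{align*}
  \log|\Om|&\ge\omega(N_K)-\sum_{i\in K}\omega(r_i)+\sum_jH(X_{\cdot j})
  +\sum_{i\notin K}\Bigl(H(X_{i\cdot})-\sum_jh(X_{ij})\Bigr)\\
  &=B(X)+\omega(N_K)-\sum_{i\in K}\delta(X_{i\cdot}).
\end{align*}
The lemma follows from \eqref{eq:L}, \eqref{eq:bethe} and $\delta(X_{\cdot1})\ge0$.
\end{proof}

There are finitely many margins for each $N$, so we may assume that $N$ exceeds a
suitable absolute constant. Let $\nu_c=N^{-1}\sum_{j:c_j\ge2}c_j^2$ and
$\nu_r=N^{-1}\sum_{i:r_i\ge2}r_i^2$. Transposing if necessary, we assume that
$\nu_c\le\nu_r$. Write $\Delta(X)=\sum_{i\ge2}\delta(X_{i\cdot})$.

\begin{lemma}\label{lem:Delta}
Every fractional table satisfies $\Delta(X)\le I(X)/2+O((1+L)^2)$.
\end{lemma}
\begin{proof}
Since $\lambda^2\le\psi(\lambda)+\psi(\lambda)^2$, \eqref{eq:psi} gives
$\nu_c\nu_r=\sum'\lambda_{ij}^2=O((1+L)^2)$. Hence $\nu_c=O(1+L)$, and
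\begin{equation}\label{eq:nu}
  \sum_{j:c_j\ge2}\sum_i\lambda_{ij}^2\le\nu_c(\nu_r+1)=O((1+L)^2).
\end{equation}
By Lemma~\ref{lem:line}(ii), $\Delta(X)\le\sum_{i\ge2}\sum_j\gamma_{r_i}(X_{ij})$. Fix
an entry with $i\ge2$, and write $x=X_{ij}$, $\lambda=\lambda_{ij}$ and
$\gamma=\gamma_{r_i}(x)$. There are four cases.
\begin{enumerate}
\item If $x\ge e^3\lambda$, then $\gamma\le x\le\kappa(x,\lambda)/2$ by \eqref{eq:kappa}.
\item If $x<e^3\lambda$ and $c_j\ge2$, then $\gamma\le e^6\lambda^2$. These terms are
covered by \eqref{eq:nu}.
\item If $x<e^3\lambda$, $c_j=1$ and $x\le3/4$, then $\gamma\le2x^2/r_i\le2e^3x/N$.
These terms sum to at most $2e^3$.
\item If $3/4<x<e^3\lambda$ and $c_j=1$, then $r_i\ge N/27$. So
$\gamma\le\log(er_i)/r_i\le1/40$ for large $N$. Since $i\ge2$ we have
$\lambda=r_i/N\le1/2$, and so $\kappa(x,\lambda)\ge\kappa(3/4,1/2)>1/20$. Again
$\gamma\le\kappa(x,\lambda)/2$.
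\end{enumerate}
The first and last cases together contribute at most $I(X)/2$.
\end{proof}

To finish the proof, it suffices to consider a fractional table with $\Phi(X)\le L$. By
\eqref{eq:deltaD} we have $\delta(X_{\cdot j})\le\sum_ig(X_{ij})$, so
$I(X)\le\Phi(X)+\Delta(X)$. Lemma~\ref{lem:Delta} then gives $\Delta(X)=O((1+L)^2)$.

Let $\epsilon=1/(1+\Delta(X))$. Order the rows $i\ge2$ by increasing
$\delta(X_{i\cdot})/r_i$. Let $K$ consist of row $1$ and the longest initial segment
whose row sums total at most $\epsilon(N-r_1)$. Then
$\sum_{i\in K\setminus\{1\}}\delta(X_{i\cdot})\le\epsilon\Delta(X)\le1$. No row has sum
larger than $r_1$, so $N_K\ge\max\{r_1,\epsilon(N-r_1)\}\ge\epsilon N/2$.
Lemma~\ref{lem:reserve} now yields
\[
  L\le\Phi(X)+2+\tfrac12\log(2/\epsilon)=\Phi(X)+O(\log(2+L)).
\]

\section{Proof of Proposition~\ref{prop:upper}}\label{sec:upper}

In this section $X=\bar X$. We treat the first $k$ columns separately from the others.
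For $k\ge1$, let
\[
  a_i=\sum_{j>k}X_{ij},\qquad Q_k(X)=\sum_{i:a_i>0}\ \sum_{j>k}\frac{X_{ij}^2}{a_i}.
\]
We set $r_i=0$ for $i>m$ and $c_j=0$ for $j>n$. By Lemma~\ref{lem:monotone}, row $i$
contributes at most $X_{i,k+1}$ to $Q_k(X)$, and so
\begin{equation}\label{eq:Qtriv}
  Q_k(X)\le c_{k+1}.
\end{equation}
The first lemma below bounds the error for a given $k$. The second finds a good $k$.

\begin{lemma}\label{lem:entropy}
For every $k\ge1$,
\[
  \max\{I(X),\Phi(X)\}\le L+O\bigl((k+Q_k(X))\log(2+L)\bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:Q}
Let $V=1+L+I(X)$. There is an integer $k\ge1$ such that
\[
  k+\min\{Q_k(X),Q_k(X^{\mathsf T})\}=O(\sqrt V).
\]
\end{lemma}

These lemmas imply the proposition. Applying Lemma~\ref{lem:entropy} to $X$ or its
transpose gives $\max\{I(X),\Phi(X)\}\le L+O(\sqrt V\log(2+L))$. The bound on $I(X)$
forces $V=O(1+L)$, and hence $\Phi(X)\le L+O(\sqrt{1+L}\log(2+L))$. For the bound with
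$\sqrt N$, take $k=\lceil\sqrt N\rceil$ and use \eqref{eq:Qtriv}.

\begin{proof}[Proof of Lemma~\ref{lem:Q}]
By \eqref{eq:psi} there is an absolute constant $C_0\ge1$ with
$\sum'\psi(\lambda_{ij})\le C_0V$. Take $k=\lceil9\sqrt{C_0V}\rceil$. By
\eqref{eq:Qtriv} and its transpose, we may assume that $r_{k+1}>k$ and $c_{k+1}>k$.

The first $k$ columns then hold fewer than $N/4$ tokens. Otherwise
$\sum_{i,j\le k}\lambda_{ij}\ge k^2/4$, and the inequality
$\psi(\lambda)\ge(\lambda-\frac18)/8$ would give
$\sum_{i,j\le k}\psi(\lambda_{ij})\ge k^2/64>C_0V$. The same holds for the first $k$
rows. Similarly $\lambda_{kk}\le1$, so $\psi(\lambda_{ij})=\lambda_{ij}^2$ for $i,j>k$.
Therefore
\[
  \Bigl(\frac1N\sum_{i>k,\,r_i\ge2}r_i^2\Bigr)
  \Bigl(\frac1N\sum_{j>k,\,c_j\ge2}c_j^2\Bigr)\le C_0V .
\]
Transposing if necessary, we may assume that the second factor is at most
$\sqrt{C_0V}$. Then $N^{-1}\sum_{j>k}c_j^2\le1+\sqrt{C_0V}$.

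Call an entry \emph{heavy} if $X_{ij}\ge2\lambda_{ij}$, and let $\eta_i$ be the sum of
the heavy entries of row $i$. By \eqref{eq:kappa}, $\sum_i\eta_i\le6V$. By
Lemma~\ref{lem:monotone}, $X_{ij}\le r_i/k$ for $j>k$.

If $\eta_i>r_i/4$, then row $i$ contributes at most $r_i/k\le4\eta_i/k$ to $Q_k(X)$.
Suppose instead that $\eta_i\le r_i/4$. Then $\sum_{j\le k}X_{ij}\le r_i/2+\eta_i$, so
$a_i\ge r_i/4$. The heavy entries of the row contribute at most
$(r_i/k)\eta_i/a_i\le4\eta_i/k$, and the others at most
$16\sum_{j>k}\lambda_{ij}^2/r_i$. In total,
\[
  Q_k(X)\le\frac{24V}k+\frac{16}N\sum_{j>k}c_j^2=O(\sqrt V).\qedhere
\]
\end{proof}

\medskip\noindent\textbf{Proof of Lemma~\ref{lem:entropy}}\nopagebreak

We may assume that $k\le n$. Put $J=[k]$, $Q=Q_k(X)$ and $\epsilon=1/(4(1+L))$. Merge
the columns $j>k$ into a single column $0$, by setting
\[
  c_0=\sum_{j>k}c_j,\qquad X_{i0}=a_i,\qquad\lambda_{i0}=r_ic_0/N .
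\]
If $k=n$, column $0$ is omitted. Then $I(X)=\sum_iI_i+I'$, where
\[
  I_i=\sum_{j=0}^kX_{ij}\log\frac{X_{ij}}{\lambda_{ij}}\ge0,\qquad
  I'=\sum_i\sum_{j>k}X_{ij}\log\frac{X_{ij}c_0}{a_ic_j}\ge0 .
\]

Let $\sigma$ be the random matching conditioned on giving a binary table. For the rest
of this section $T$ is the table of $\sigma$, so that $\E T=X$. The relative entropy of
$\sigma$ with respect to the uniform matching is exactly $L$.

We reveal $\sigma$ in two stages. First we reveal the vector $W\in\{0,\dots,k\}^N$ that
labels each row token by the merged column of its partner. Then we take independent
uniform times $t_j\in[0,1]$ for $j>k$, independent of $\sigma$, and reveal the columns
$T_{\cdot j}$ in decreasing order of $t_j$.

Let $L_1$ be the relative entropy of $W$ with respect to its law under the uniform
matching. For $j>k$, consider the relative entropy between the conditional laws of
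$T_{\cdot j}$, given everything revealed before it, under $\sigma$ and under the uniform
matching. Let $R_j(t)\ge0$ be its expectation given $t_j=t$. The chain rule, averaged
over the times, gives
\begin{equation}\label{eq:chain}
  L\ge L_1+L_2,\qquad\text{where}\qquad L_2=\sum_{j>k}\int_\epsilon^1R_j(t)\,dt .
\end{equation}
In each stage we discard a small part of the information. This is why the errors below
involve $\log(1/\epsilon)$ in place of $\log N$.

\begin{lemma}\label{lem:stage1}
We have
\[
  L_1\ge(1-2\epsilon)\Bigl(\sum_iI_i+\sum_{i\ge2}D_J(X_{i\cdot})\Bigr)
  -(k+1)\log(e/\epsilon).
\]
\end{lemma}
\begin{proof}
Let $q=(c_j/N)_{j=0}^k$. Put $y_1=I_1$, and $y_i=I_i+D_J(X_{i\cdot})$ for $i\ge2$. All
these numbers are nonnegative. By Lemma~\ref{lem:line}(iii), the labels of row $i$ have
relative entropy at least $y_i$ with respect to $q^{\otimes r_i}$. By symmetry, each
single label of row $1$ has relative entropy $y_1/r_1$ with respect to $q$.

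We discard $s$ row tokens, as follows.
\begin{enumerate}
\item If $N\le\epsilon^{-2}$, discard nothing.
\item If $N>\epsilon^{-2}$ and $r_1\ge\epsilon N$, discard
$s=\lceil\epsilon r_1\rceil\le2\epsilon r_1$ tokens of row $1$.
\item If $N>\epsilon^{-2}$ and $r_1<\epsilon N$, discard whole rows in increasing order
of $y_i/r_i$ until $s\ge\epsilon N$. Then $s\le2\epsilon N$.
\end{enumerate}
Let $A$ be the set of remaining tokens. Relative entropy with respect to a product
measure is superadditive, so in all three cases
\[
  \KL(W_A\,\|\,q^{\otimes A})\ge(1-2\epsilon)\sum_iy_i .
\]
Restricting $W$ to $A$ cannot increase relative entropy. So it is enough to show that,
under the uniform matching, the density of $W_A$ with respect to $q^{\otimes A}$ is at
most $(e/\epsilon)^{k+1}$.

Write $\rho_x(b)=e^{-x}x^b/b!$. Consider a labelling of $A$ that leaves $b_j$ copies of
label $j$ unused. Its probability is $(s!/\prod_jb_j!)/(N!/\prod_jc_j!)$, where the
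products run over $0\le j\le k$. So the density at this labelling equals
\[
  \frac{\rho_N(N)}{\rho_s(s)}\prod_{j=0}^k\frac{\rho_{sq_j}(b_j)}{\rho_{c_j}(c_j)} .
\]
Since $\rho_d(d)=e^{-\omega(d)}$, the first factor is at most $1$, and
$\rho_{c_j}(c_j)\ge1/(e\sqrt{c_j})$. Also $\rho_x(b)\le\min\{1,x^{-1/2}\}$ by Stirling's
formula. In the first case, each factor of the product is at most
$e\sqrt N\le e/\epsilon$. In the other two cases $s\ge\epsilon^2N$, and each factor is
at most $e\sqrt{N/s}\le e/\epsilon$.
\end{proof}

\begin{lemma}\label{lem:stage2}
We have
\[
  L_2\ge(1-\epsilon)\Bigl(I'+\sum_{j>k}D(X_{\cdot j})\Bigr)-Q\log(e/\epsilon).
\]
\end{lemma}
\begin{proof}
There is nothing to prove if $k=n$, and rows with $a_i=0$ play no role. Fix $j>k$. Just
before column $j$ is revealed, the numbers of tokens left in row $i$ and in total are
\[
  u_i=\sum_{j'>k:\,t_{j'}\le t_j}T_{ij'},\qquad U_j=\sum_iu_i .
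\]
Both are determined by what has been revealed. Under the uniform matching, the
conditional probability that column $j$ is the indicator of a given set $S$ of $c_j$
rows is $c_j!\prod_{i\in S}u_i/U_j^{\underline{c_j}}$. Under $\sigma$ the column is
always binary. For any fixed positive vector $\xi$, the variational inequality for
relative entropy therefore gives
\[
  R_j(t)\ge\sum_iX_{ij}\log\xi_i
  -\E\Bigl[\log\frac{c_j!\,e_{c_j}(u_1\xi_1,\dots,u_m\xi_m)}{U_j^{\underline{c_j}}}
  \Bigm|t_j=t\Bigr].
\]
By (F3), this remains true when each $u_i$ in the argument of $e_{c_j}$ is replaced by
\[
  \bar u_i=\E[u_i\mid t_j=t]=X_{ij}+t(a_i-X_{ij}).
\]
Taking the supremum over $\xi$ and recalling the definition of $D$, we obtain
\[
  R_j(t)\ge D(X_{\cdot j})+\sum_iX_{ij}\log\frac{X_{ij}}{c_j\bar u_i}
  +\E\bigl[\log U_j^{\underline{c_j}}\bigm|t_j=t\bigr].
\]

We now use $\log\bar u_i\le\log(ta_i)+X_{ij}/(ta_i)$, integrate over $[\epsilon,1]$, and
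sum over $j$. The product of $U_j^{\underline{c_j}}$ over the columns with
$t_j\ge\epsilon$ is $c_0!/Y!$, where $Y=\sum_{j>k}c_j\mathbf 1\{t_j<\epsilon\}$. Since
$-\int_\epsilon^1\log t\,dt=1-\epsilon+\epsilon\log\epsilon$, we get
\begin{multline}\label{eq:L2}
  L_2\ge(1-\epsilon)\Bigl(I'+\sum_{j>k}D(X_{\cdot j})-c_0\log c_0\Bigr)
  +c_0(1-\epsilon+\epsilon\log\epsilon)\\
  -Q\log(1/\epsilon)+\E\log\frac{c_0!}{Y!} .
\end{multline}

It remains to estimate the last term. We have $\E Y=\epsilon c_0$. Moreover
$\operatorname{Var}(Y)/\E Y\le\sum_{j>k}c_j^2/c_0\le Q$, where the last step is the
Cauchy--Schwarz inequality $c_j^2\le c_0\sum_iX_{ij}^2/a_i$. From $\log x\le x-1$ it
follows that $\E[Y\log Y]\le\epsilon c_0\log(\epsilon c_0)+Q$. As $\omega$ is increasing,
\begin{align*}
  \E\log\frac{c_0!}{Y!}&\ge c_0\log c_0-c_0-\E[Y\log Y-Y]\\
  &\ge(1-\epsilon)c_0\log c_0-c_0(1-\epsilon+\epsilon\log\epsilon)-Q .
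\end{align*}
Substituting this into \eqref{eq:L2} proves the lemma.
\end{proof}

We can now finish the proof of Lemma~\ref{lem:entropy}. Let
\[
  \Psi=I(X)+\sum_{i\ge2}D_J(X_{i\cdot})+\sum_{j>k}D(X_{\cdot j}).
\]
By \eqref{eq:chain} and Lemmas~\ref{lem:stage1} and~\ref{lem:stage2}, we have
$(1-2\epsilon)\Psi\le L+(k+1+Q)\log(e/\epsilon)$. With our choice of $\epsilon$, this
gives
\[
  \Psi\le L+O\bigl((k+Q)\log(2+L)\bigr).
\]
Clearly $I(X)\le\Psi$. To bound $\Phi(X)$, insert the following into \eqref{eq:Phi}.
For the rows $i\ge2$, Lemma~\ref{lem:line}(i) gives
$\delta(X_{i\cdot})\ge\sum_{j=1}^kg(X_{ij})-D_J(X_{i\cdot})$. For the columns
$2\le j\le k$ it gives $\delta(X_{\cdot j})\ge0$. For the columns $j>k$ we use the
identity \eqref{eq:deltaD}. The result is
\[
  \Phi(X)\le\Psi+\sum_{j=1}^kg(X_{1j})\le\Psi+k .
\]
This proves Lemma~\ref{lem:entropy}, and with it Proposition~\ref{prop:upper}.

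\section{Conclusions}\label{sec:conc}

For all margins, the cost $L$ of conditioning the configuration model on being binary
is, up to constant factors, the sum of two explicit terms. These terms quantify the two
conditions of Blanchet and Stauffer. Whenever $L$ tends to infinity, a single
variational formula gives its leading asymptotics. No assumption of sparsity or
regularity is needed, and the Gale--Ryser inequalities may be tight.

Two questions remain open. The first is whether the logarithm in the upper bound of
Theorem~\ref{thm:sharp} can be removed. By Remark~\ref{rem:tight}, the resulting bound
$O(\sqrt{1+L})$ would be optimal. The second is to find analogues of both theorems for
symmetric tables. Our lower bounds on the probability use the bipartite structure
through stable polynomials, so they do not carry over directly.

\begin{thebibliography}{99}\small

\bibitem{acss} N.~Anari, M.~Charikar, K.~Shiragur, and A.~Sidford. The Bethe and
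Sinkhorn permanents of low rank matrices and implications for profile maximum
likelihood. In \emph{Proceedings of COLT}, 2021.

\bibitem{ao} N.~Anari and S.~Oveis Gharan. A generalization of permanent inequalities
and applications in counting and optimization. In \emph{Proceedings of STOC}, 2017.

\bibitem{ar} N.~Anari and A.~Rezaei. A tight analysis of Bethe approximation for
permanent. In \emph{Proceedings of FOCS}, 2019. arXiv:1811.02933.

\bibitem{ahh} O.~Angel, R.~van der Hofstad, and C.~Holmgren. Limit laws for self-loops
and multiple edges in the configuration model. \emph{Ann. Inst. Henri Poincar\'e
Probab. Stat.}, 55, 2019. arXiv:1603.07172.

\bibitem{barvinok} A.~Barvinok. On the number of matrices and a random matrix with
prescribed row and column sums and 0--1 entries. \emph{Adv. Math.}, 224:316--339, 2010.

\bibitem{bh} A.~Barvinok and J.A.~Hartigan. The number of graphs and a random graph
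with a given degree sequence. \emph{Random Structures Algorithms}, 42:301--348, 2013.

\bibitem{bbv} I.~Bez\'akov\'a, N.~Bhatnagar, and E.~Vigoda. Sampling binary contingency
tables with a greedy start. \emph{Random Structures Algorithms}, 30:168--205, 2007.

\bibitem{bs} J.~Blanchet and A.~Stauffer. Characterizing optimal sampling of binary
contingency tables via the configuration model. \emph{Random Structures Algorithms},
42:159--184, 2013. arXiv:1007.1214.

\bibitem{bollobas} B.~Bollob\'as. A probabilistic proof of an asymptotic formula for
the number of labelled regular graphs. \emph{European J. Combin.}, 1:311--316, 1980.

\bibitem{blp} P.~Br\"and\'en, J.~Leake, and I.~Pak. Lower bounds for contingency tables
via Lorentzian polynomials. \emph{Israel J. Math.}, 253, 2023. arXiv:2008.05907.

\bibitem{cgm} E.R.~Canfield, C.~Greenhill, and B.D.~McKay. Asymptotic enumeration of
dense 0--1 matrices with specified line sums. \emph{J. Combin. Theory Ser. A},
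115:32--66, 2008.

\bibitem{fqw} W.~Fu, Q.~Qin, and G.~Wang. Spectral gap for the binary fixed-margin swap
chain. arXiv:2606.22636, 2026.

\bibitem{gw} P.~Gao and N.~Wormald. Enumeration of graphs with a heavy-tailed degree
sequence. \emph{Adv. Math.}, 287:412--450, 2016.

\bibitem{gmw} C.~Greenhill, B.D.~McKay, and X.~Wang. Asymptotic enumeration of sparse
0--1 matrices with irregular row and column sums. \emph{J. Combin. Theory Ser. A},
113:291--324, 2006.

\bibitem{gurvits1} L.~Gurvits. Van der Waerden/Schrijver--Valiant like conjectures and
stable (aka hyperbolic) homogeneous polynomials: one theorem for all. \emph{Electron.
J. Combin.}, 15:R66, 2008.

\bibitem{gurvits2} L.~Gurvits. Boolean matrices with prescribed row/column sums and
stable homogeneous polynomials: combinatorial and algorithmic applications.
\emph{Inform. and Comput.}, 240:42--55, 2015.

\bibitem{hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random
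variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{janson1} S.~Janson. The probability that a random multigraph is simple.
\emph{Combin. Probab. Comput.}, 18:205--225, 2009.

\bibitem{janson2} S.~Janson. The probability that a random multigraph is simple, II.
\emph{J. Appl. Probab.}, 51A:123--137, 2014.

\bibitem{jsv} M.~Jerrum, A.~Sinclair, and E.~Vigoda. A polynomial-time approximation
algorithm for the permanent of a matrix with nonnegative entries. \emph{J. ACM},
51:671--697, 2004.

\bibitem{lw} A.~Liebenau and N.~Wormald. Asymptotic enumeration of digraphs and
bipartite graphs by degree sequence. \emph{Random Structures Algorithms}, 62, 2023.

\bibitem{ml} M.~Marcus and L.~Lopes. Inequalities for symmetric functions and Hermitian
matrices. \emph{Canad. J. Math.}, 9:305--312, 1957.

\bibitem{mckay} B.D.~McKay. Asymptotics for 0--1 matrices with prescribed line sums. In
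\emph{Enumeration and Design}, pages 225--238. Academic Press, 1984.

\bibitem{mehrdad} B.~Mehrdad. Graphs versus loopless digraphs with a given degree
sequence, and convergence of uniformly random graphs at every density.
arXiv:2611.02191, 2026.

\bibitem{radha} J.~Radhakrishnan. An entropy proof of Bregman's theorem. \emph{J.
Combin. Theory Ser. A}, 77:161--164, 1997.

\bibitem{sv} D.~Straszak and N.K.~Vishnoi. Belief propagation, Bethe approximation and
polynomials. \emph{IEEE Trans. Inform. Theory}, 65, 2019. arXiv:1708.02581.

\bibitem{talagrand} M.~Talagrand. Concentration of measure and isoperimetric
inequalities in product spaces. \emph{Publ. Math. IH\'ES}, 81:73--205, 1995.

\bibitem{vontobel} P.O.~Vontobel. The Bethe permanent of a nonnegative matrix.
\emph{IEEE Trans. Inform. Theory}, 59:1866--1901, 2013.

\bibitem{wagner} D.G.~Wagner. Multivariate stable polynomials: theory and applications.
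\emph{Bull. Amer. Math. Soc.}, 48:53--84, 2011.

\end{thebibliography}
\end{document}
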